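# A short proof of the genus zero formula for monotone Hurwitz numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Goulden–Guay-Paquet–Novak formula for monotone Hurwitz numbers in genus zero. We read the quadratic join-cut recurrence as the root decomposition of a family of trees, and show that inserting one vertex multiplies the number of trees by an explicit factor. The formula is the product of these factors.

## 1. Introduction

A factorization $\sigma=(y_1\,z_1)\cdots(y_r\,z_r)$ in the symmetric group $S_d$, with $y_i<z_i$, is *monotone* if $z_1\le\dots\le z_r$. It is *transitive* if its factors generate a transitive subgroup. If $\sigma$ has $\ell$ cycles, let $M(\sigma)$ be the number of its transitive monotone factorizations with $r=d+\ell-2$. The genus zero monotone Hurwitz number $\vec H_0(\alpha)$ is the sum of $M(\sigma)$ over all $\sigma$ of cycle type $\alpha$.

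**Theorem** (Goulden, Guay-Paquet and Novak [11]). *If $\sigma\in S_d$ has cycle lengths $\alpha_1,\dots,\alpha_\ell$, then $M(\sigma)$ equals*

$$
F(\alpha_1,\dots,\alpha_\ell):=\frac{(2d+\ell-3)!}{(2d)!}\prod_{i=1}^{\ell}\alpha_i\binom{2\alpha_i}{\alpha_i}.
$$

*Since there are $d!/(|\operatorname{Aut}\alpha|\prod_i\alpha_i)$ such permutations, it follows that*

$$
\vec H_0(\alpha)=\frac{d!}{|\operatorname{Aut}\alpha|}\,(2d+1)^{\overline{\ell-3}}\,\prod_{i=1}^{\ell}\binom{2\alpha_i}{\alpha_i}.
$$

Here $(2d+1)^{\overline{\ell-3}}=(2d+\ell-3)!/(2d)!$ for every $\ell\ge1$.

### Previous proofs

The original proof [11] uses Jucys–Murphy elements to show that $M(\sigma)$ depends only on the cycle type. It then derives a join-cut equation and verifies the conjectured solution. The verification requires Lagrange inversion in infinitely many variables, the inversion of three differential operators, an integral evaluation, and an algebraic identity in three variables.

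The shortest deduction I know of is due to Berkolaiko and Irving [2, Theorem 2.1 and Corollary 2.2], who report that Chapuy found it independently. They prove a reciprocity theorem and then set the number of factors to $-1$ in the Bousquet-Mélou–Schaeffer formula for planar constellations. The enumeration itself is therefore done by the bijection of [3].

Carrell and Goulden [6] prove the formula, along with two related ones, from a partial differential equation for a Schur function series. There are also descriptions in all genera, by topological recursion [8] and by intersection numbers [1]. Up to sign and normalization, the numbers $F(\alpha)$ appeared earlier in O'Brien and Zuber's expansion [12] of the Brézin–Gross unitary integral [4]; see the appendix of [13].

### What is new

The theorem is known, and the contribution here is the proof. Its one substantial step is the Insertion Lemma of Section 2, which replaces the quadratic recurrence by a recurrence with a single term. The proof needs no Lagrange inversion, Jucys–Murphy elements, characters or map enumeration. It derives the formula without knowing it in advance, and the fact that $M(\sigma)$ depends only on the cycle type comes out as a consequence. The only enumerative facts assumed are the formula and generating function for the Catalan numbers.

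Sections 2 and 3 contain the whole proof. Section 4 is optional. It gives a bijective proof of the Insertion Lemma, which removes generating functions from the argument altogether.

Several ingredients are borrowed, and each is proved where it is used. The removal of the last factor in Section 3 is the genus zero case of the join-cut analysis in [11]. Completing the square is the first step of the quadratic method of Tutte and Brown [5]. Splitting a logarithm into positive and nonpositive powers is the formal Wiener–Hopf factorization, as in Gessel [10]. Equation (7) has the same shape as the series of bipartite planar maps with two boundaries [7].

### Notation

Put $b_n=\binom{2n}{n}$. The number of plane binary trees with $n\ge1$ leaves is the Catalan number

$$
c_n=\frac{b_{n-1}}{n}=\frac{b_n}{2(2n-1)}.
$$

We have $\sqrt{1-4z}=1-2\sum_{n\ge1}c_nz^n$ and $1/\sqrt{1-4z}=\sum_{n\ge0}b_nz^n$. We will also use

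$$
\sum_{h=0}^{k-1}b_h\,c_{n-h}=\frac{k}{2n}\,b_k\,b_{n-k}\qquad(1\le k\le n).\tag{1}
$$

This sum telescopes, because

$$
(h+1)b_{h+1}b_{n-h-1}-h\,b_hb_{n-h}
=2b_hc_{n-h}\big((2h+1)(n-h)-h(2n-2h-1)\big)=2n\,b_hc_{n-h}.
$$

## 2. Positive trees

Let $a=(a_1,\dots,a_m)$ be a list of nonnegative integers, and let $I=\{1,\dots,m\}$. Consider rooted plane trees in which each vertex has at most two children, and the vertices with one child (the *unary* vertices) are labelled bijectively by $I$.

Give each leaf charge $1$, each vertex with two children charge $0$, and the unary vertex $i$ charge $-a_i$. The charge of a tree is the sum of the charges of its vertices. A tree is *positive* if, for every vertex, the subtree formed by that vertex and its descendants has positive charge.

For $k\ge1$, let $T(k;a)$ be the number of positive trees of charge $k$. This number is symmetric in the $a_i$. Each tree it counts has

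$$
d=k+a_1+\dots+a_m
$$

leaves, and hence $2d+m-1$ vertices.

The one-vertex tree gives $T(1;\varnothing)=1$. In all other cases, deleting the root gives

$$
T(k;a)=\sum_{i\in I}T(k+a_i;\,a_{I\setminus\{i\}})+\sum_{k'=1}^{k-1}\sum_{J\subseteq I}T(k';a_J)\,T(k-k';a_{I\setminus J}),\tag{2}
$$

where $a_J$ is the sublist indexed by $J$.

A unary vertex of charge $0$ can be inserted immediately above any vertex, including the root, without affecting positivity. Therefore

$$
T(k;a,0)=(2d+m-1)\,T(k;a).\tag{3}
$$

The key fact is that, for a vertex of any charge $-j$, the proportion of insertions that preserve positivity does not depend on $a$.

**Insertion Lemma.** *Let $k\ge1$, $j\ge0$ and $n=k+j$. For every list $a$,*

$$
T(k;a,j)=\frac{k\,b_k\,b_j}{n\,b_n}\;T(n;a,0).
$$

*Proof.* We work with formal power series in $t,p_0,p_1,\dots$ whose coefficients lie in $\mathbb Q[x,x^{-1}]$. Write $[f]_+$ for the part of $f$ with strictly positive powers of $x$. Set

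$$
W=\sum_{k\ge1}\sum_{m\ge0}\frac1{m!}\sum_{a_1,\dots,a_m\ge0}T(k;a)\,x^k\,t^{\,k+a_1+\dots+a_m}\,p_{a_1}\cdots p_{a_m},
\qquad
P=\sum_{i\ge0}p_ix^{-i}.
$$

Recurrence (2) says that $W=tx+[PW]_++W^2$. Put $Y=1-P-2W$. Then $Y^2=(1-P)^2-4(W-PW-W^2)$, so

$$
[Y^2]_+=-4tx.\tag{4}
$$

As a series in $t,p_0,p_1,\dots$, the series $Y$ has constant term $1$. We may therefore define

$$
B=\exp\big([\log Y]_+\big),\qquad A=\exp\big([\log Y]_+-\log Y\big),
$$

so that $B=AY$. The series $B-1$ contains only positive powers of $x$. The series $A$ contains none, and consequently

$$
[Af]_+=\big[A\,[f]_+\big]_+\quad\text{for every }f.\tag{5}
$$

By (4) and (5),

$$
B^2-1=[A^2Y^2]_+=[-4txA^2]_+=-4ux,
$$

where $u=t\cdot[x^0]A^2$ does not involve $x$. Hence

$$
B=\sqrt{1-4ux}.\tag{6}
$$

We will not need to compute $u$.

Let $\partial_j=\partial/\partial p_j$. Differentiating (4) gives $[Y\,\partial_jY]_+=0$, and so $[B\,\partial_jY]_+=0$ by (5). Now $\partial_jY=-x^{-j}-2\,\partial_jW$, and $B\,\partial_jW$ contains only positive powers of $x$. Using (6), we get

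$$
B\,\partial_jW=-\tfrac12\,[x^{-j}B]_+=\sum_{i>j}c_i\,u^i\,x^{i-j}.
$$

Multiply by $1/B=\sum_h b_hu^hx^h$ and apply (1):

$$
[x^k]\,\partial_jW=u^n\sum_{h=0}^{k-1}b_hc_{n-h}=\frac{k\,b_k\,b_j}{2n}\,u^n.\tag{7}
$$

The same identity with $(n,0)$ in place of $(k,j)$ reads $[x^n]\,\partial_0W=\frac12b_nu^n$. Thus

$$
[x^k]\,\partial_jW=\frac{k\,b_k\,b_j}{n\,b_n}\,[x^n]\,\partial_0W.
$$

Applying $\partial_j$ to $W$ appends $j$ to the list $a$ in $T(k;a)$, so comparing coefficients proves the lemma. ∎

**Corollary.** *With $d=k+a_1+\dots+a_m$,*

$$
T(k;a)=\frac{(2d+m-2)!}{(2d)!}\;k\,b_k\prod_{i=1}^m b_{a_i}.\tag{8}
$$

*Proof.* For $m=0$, both sides equal $c_k$. For $m\ge1$, put $n=k+a_m$. The lemma and (3) give

$$
\frac{T(k;a_1,\dots,a_m)}{k\,b_k}=(2d+m-2)\,b_{a_m}\,\frac{T(n;a_1,\dots,a_{m-1})}{n\,b_n}.
$$

The trees on both sides have $d$ leaves, so (8) follows by induction on $m$. ∎

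## 3. Proof of the theorem

When all the $a_i$ are positive, (8) says that $F(k,a)=a_1\cdots a_m\,T(k;a)$. Multiplying (2) by $a_1\cdots a_m$ therefore gives, for $d\ge2$,

$$
F(k,a)=\sum_{i\in I}a_i\,F(k+a_i,\,a_{I\setminus\{i\}})+\sum_{k'=1}^{k-1}\sum_{J\subseteq I}F(k',a_J)\,F(k-k',a_{I\setminus J}).\tag{9}
$$

It remains to recognize (9) as the removal of the last factor of a factorization.

The *graph* of a factorization has vertices $1,\dots,d$ and an edge $yz$ for each factor $(y\,z)$. It is connected exactly when the factorization is transitive, and each cycle of the product lies within one component. Multiplication by $(y\,z)$ merges the cycles of $y$ and $z$ if they are different. Otherwise it splits their common cycle in two, separating $y$ from $z$.

Multiply out a transitive factorization of length $r$ one factor at a time. Exactly $d-1$ factors join two components of the graph built so far, and each of these merges two cycles. The product thus has $\ell\le d-(d-1)+(r-d+1)$ cycles. That is,

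$$
r\ge d+\ell-2.\tag{10}
$$

We prove that $M(\sigma)=F(\alpha)$ by induction on $r=d+\ell-2$. If $d=1$, both sides equal $1$. Let $d\ge2$. Let $k$ be the length of the cycle of $\sigma$ containing $d$, and let $a_1,\dots,a_m$ be the lengths of the other cycles.

By transitivity some factor moves $d$, so by monotonicity the last factor is $(y\,d)$ for some $y<d$. Fix $y$. Deleting the last factor is a bijection onto the monotone factorizations of $\sigma'=\sigma\,(y\,d)$ of length $r-1$ whose graph is connected once the edge $yd$ is added. We count these in two cases.

**Case 1: $y$ lies in the $i$th of the other cycles.** There are $a_i$ such $y$, and $\sigma'$ has cycle type $(k+a_i,a_{I\setminus\{i\}})$. Since $y$ and $d$ lie in one cycle of $\sigma'$, they already lie in one component. So we are counting the transitive monotone factorizations of $\sigma'$ of length $d+(\ell-1)-2$. By induction, this case contributes the first sum in (9).

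**Case 2: $y$ lies in the cycle of $d$.** In $\sigma'$ this cycle is split into a cycle of length $k'$ containing $y$ and a cycle of length $k-k'$ containing $d$. Each $k'\in\{1,\dots,k-1\}$ arises from exactly one $y$.

Since $\sigma'$ has $\ell+1$ cycles, (10) shows that the shorter factorization is not transitive. Its graph therefore has exactly two components, one containing $y$ and the other containing $d$. They are determined by the set $J\subseteq I$ of other cycles that lie in the component of $y$.

The factors in each component form a transitive monotone factorization of the restriction of $\sigma'$, where we relabel the component in increasing order. The two lower bounds (10) add up to $d+(\ell+1)-4=r-1$, so both are attained. Conversely, any two such factorizations interleave in exactly one monotone way, because their ground sets are disjoint, and the resulting product is $\sigma'$. By induction there are $F(k',a_J)\,F(k-k',a_{I\setminus J})$ pairs. This case contributes the second sum in (9).

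Hence $M(\sigma)=F(k,a)$. This equals $F(\alpha)$, since $F$ is symmetric. ∎

## 4. Complement: a bijective proof of the Insertion Lemma

Fix $n$ and $a$. A *marked tree* is a tree counted by $T(n;a)$ with a distinguished vertex $v$. Its *drop* is $n$ minus the least charge of a subtree rooted on the path from the root to $v$, endpoints included. For $0\le h<n$, let $N_h$ be the number of marked trees with drop $h$.

Inserting a unary vertex of charge $-j$ above $v$ preserves positivity exactly when the drop is less than $k=n-j$. Deleting a unary vertex always preserves positivity. Hence

$$
T(k;a,j)=N_0+\dots+N_{k-1}.
$$

By (1), the lemma follows once we show that

$$
N_h=U\,b_h\,c_{n-h}\quad\text{with }U\text{ independent of }h.\tag{11}
$$

**Words and blocks.** A *letter* is either a labelled unary vertex, or a positive tree $S$ together with a side, written $S^{L}$ or $S^{R}$. Charges of words and tuples are defined by addition, and no label may occur twice in one object. A word is *low* if all its prefixes have charge at most $0$. A *block* is a pair $(w,S)$ of positive total charge, where $w$ is a low word and $S$ is a positive tree.

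Walk from the root of a marked tree to $v$. At each proper ancestor of $v$, record the vertex itself if it is unary. Otherwise record the subtree that branches off the path, with its side. This encodes the marked tree as a word $w$ followed by the subtree $S$ at $v$. Positivity along the path means that every prefix of $w$ has charge less than $n$. The drop is the largest charge of a prefix, the empty prefix included.

Cut $w$ after each letter that raises the running charge to a new strict maximum. This is the ladder decomposition of a walk [9, Chapter XII]. Each such letter has positive charge, so it is a tree with a side. Marked trees of drop $h$ thus correspond bijectively to sequences of blocks, using every label once, with charges

$$
h_1,\dots,h_q,\;n-h\qquad(q\ge0,\quad h_1+\dots+h_q=h),
$$

together with a side for each of the first $q$ blocks.

**Splitting Lemma.** *For $s\ge2$, there is a bijection from blocks of charge $s$ to ordered pairs of blocks of total charge $s$ that preserves the set of labels used.*

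*Proof.* A *state* is a triple $(w,w',S)$ of total charge $s$, where $w,w'$ are low words and $S$ is a positive tree. The charge of $S$ is at least $s\ge2$, so $S$ is not a leaf. Define the following moves.

- If $S$ has a unary root $e$ above the subtree $S'$, move to $(w,\;w'e,\;S')$.
- If $S$ has left and right subtrees $S_1,S_2$, and $(w',S_2)$ has charge at most $0$, move to $(w,\;w'S_2^{R},\;S_1)$.
- If $S$ has left and right subtrees $S_1,S_2$, and $(w,S_1)$ has charge at most $0$, move to $(w',\;wS_1^{L},\;S_2)$.

The last two cases exclude each other because $s>0$. No move applies exactly when $S$ has two subtrees and both $(w,S_1)$ and $(w',S_2)$ are blocks. So the terminal states correspond to ordered pairs of blocks.

A state whose second word is empty has no predecessor, and these states correspond to blocks of charge $s$. Every other state has exactly one predecessor, because the last letter of its second word specifies the move to undo. The rebuilt tree is positive: its proper subtrees are positive, and its charge is at least $s$ because the two remaining words are low.

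Each move shrinks $S$. The states therefore form disjoint finite chains, each leading from one block to one pair of blocks. ∎

By repeated splitting, a block of charge $s$ corresponds to a plane binary tree with $s$ leaves together with a sequence of $s$ blocks of charge $1$. Let $U$ be the number of sequences of $n$ blocks of charge $1$ that use every label once. Then

$$
N_h=U\,c_{n-h}\sum_{q\ge0}\ \sum_{\substack{h_1+\dots+h_q=h\\ h_i\ge1}}\ \prod_{i=1}^q2c_{h_i}=U\,c_{n-h}\,b_h.
$$

The last equality counts the $b_h$ walks of $2h$ steps $\pm1$ from $0$ to $0$, by cutting them at their returns to $0$. This proves (11), and with it the Insertion Lemma. ∎
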